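\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem{Result}[The]{Main Result}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Singular sets for nonconvex Hamilton-Jacobi equations]{Dense and full-dimensional singular sets\\ for nonconvex Hamilton-Jacobi equations\\ with smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singularities of viscosity solutions of Hamilton-Jacobi equations whose Hamiltonian is smooth and depends on the gradient alone, but is not convex. First, we construct $H,u_0\in C_c^\infty(\R^2)$ such that the solution of $u_t+H(Du)=0$ with initial value $u_0$ is nowhere $C^1$ in an open set, where its gradient has no fractional Sobolev regularity. Then, we give a second example in which the singular set has full Hausdorff dimension and the gradient is discontinuous on a set of positive measure. Finally, we obtain both phenomena for the Dirichlet problem at a supercritical energy level, with zero boundary values on a smooth bounded domain of $\R^n$, $n\ge3$. Thus the rectifiability, partial regularity and local contractibility theorems of the convex theory all fail without convexity, even for $C^\infty$ data.
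\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with $C^\infty$ boundary. Let $N$ be a \emph{smooth gauge}: a function on $\R^n$ that is positively homogeneous of degree one, and positive and $C^\infty$ away from the origin. Convexity is not assumed. The Dirichlet problem
\begin{equation}\label{eq:D}
\begin{cases}
N(Du)=1\quad\text{in }\Omega,\\
u|_{\partial\Omega}=0
\end{cases}
\end{equation}
has a unique viscosity solution, which is Lipschitz continuous. It is the arrival time of a front that leaves $\partial\Omega$ with a speed depending on its normal. The equation can also be written as $H(Du)=0$, with $H$ smooth and superlinear and $H(0)<0$. So constants are strict subsolutions, and the energy level is supercritical. We ask how large and how irregular the set $\Sing(u)$ of points of nondifferentiability can be. We ask the same for the Cauchy problem with smooth data
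\begin{equation}\label{eq:C}
u_t+H(Du)=0\quad\text{in }(0,+\infty)\times\R^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
For Tonelli Hamiltonians, three groups of results answer this question.

First, solutions are locally semiconcave. Hence $Du$ has locally bounded variation, $\Sing(u)$ is covered by countably many Lipschitz hypersurfaces, and $Du$ is continuous on the complement of $\Sing(u)$ (\cite{CS}; see \cite{BDR} for SBV regularity).

Second, for smooth data, $u$ is smooth off a closed set of codimension at least one (\cite{Fleming,CMS,MM}). For \eqref{eq:D} this set has finite $(n-1)$-dimensional measure, by the theorems of Itoh and Tanaka \cite{IT} and of Li and Nirenberg \cite{LN}. The known distance functions with very large cut loci or dense singular sets (\cite{MM,BH,Santilli}) come from boundaries of low regularity.

Third, singularities propagate along generalized characteristics (\cite{AC,CC}), and $\Sing(u)$ is locally contractible (\cite{CCF}). Cannarsa, Cheng, Mazzola and Wang \cite{CCMW} developed this theory for the Dirichlet problem at a supercritical energy level, and their paper is our starting point. See \cite{CH,CCHW} for recent progress.

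Much less is known without convexity, which is the usual situation in differential games and anisotropic front propagation. If $d=1$, then $u_x$ is the entropy solution of a scalar conservation law, so its variation does not increase (\cite{Kruzhkov}). Convex or concave initial data stay so, by Hopf's formula (\cite{BE}). Singular surfaces that emit characteristics are analysed by Melikyan \cite{Melikyan} and Evans \cite{Evans1,Evans2}, and Riemann problems in \cite{GKTT,Pinezich}. Tran and Yu \cite{TY} recently found a pathology of another kind: for a continuous Hamiltonian, one function can be a viscosity solution at several levels. To our knowledge, it was not known whether a solution of \eqref{eq:C} with smooth data and $d\ge2$ must have a gradient of bounded variation, or a rectifiable singular set, or be $C^1$ on a dense open set. We show that all three statements are false.

\begin{Result}\label{R1}
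For every $n\ge3$ there are a bounded $C^\infty$ domain $\Omega\subset\R^n$, a smooth gauge $N$ and a nonempty open set $Q\subset\Omega$ such that the solution of \eqref{eq:D} has the following properties:
\begin{itemize}
\item[(a)] $\Sing(u)$ is dense in $Q$;
\item[(b)] $Du\notin W^{\alpha,1}(B)$ for every ball $B\subset Q$ and every $\alpha\in(0,1)$, and in particular $Du\notin BV(B)$;
\item[(c)] $\Sing(u)\cap Q$ is locally connected at none of its points.
\end{itemize}
\end{Result}

By Rademacher's theorem, $\Sing(u)$ is always a null set. No better bound holds on the scale of Hausdorff dimension.

\begin{Result}\label{R2}
For every $n\ge3$ there are a bounded $C^\infty$ domain $\Omega\subset\R^n$ and a smooth gauge $N$ such that the solution of \eqref{eq:D} has the following properties:
\begin{itemize}
\item[(a)] $\Sing(u)$ has Hausdorff dimension $n$;
\item[(b)] $u$ has more than one reachable gradient at every point of a compact set of positive Lebesgue measure.
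\end{itemize}
\end{Result}

Both results are deduced from their counterparts for the Cauchy problem. There the dimension is optimal, by the fact about $d=1$ recalled above.

\begin{Result}\label{R3}
For every $d\ge2$ there are $H,u_0\in C^\infty_c(\R^d)$ such that the solution of \eqref{eq:C} has the properties in Main Result \ref{R1} on some nonempty open set $Q$. For another such pair it has the properties in Main Result \ref{R2}, with $n=d+1$. In both cases the same holds for $u(t,\cdot)$, with $n=d$, for all $t$ in an open interval.
\end{Result}

The examples are not analytic, and we make no claim about analytic or generic data.

The idea of the proof is to make a shock carry out an infinite list of operations. The shock invades a smooth stationary profile $\psi(x_1)$, and we regard its position, as a function of $x_2$, as a signal. When the slope of $\psi$ changes, the shock emits two waves, which carry copies of the signal and transform them differently. The shock then catches up with them, and the signal is replaced by the maximum of the two copies. Each operation uses a new interval of gradients, so infinitely many of them fit into one smooth Hamiltonian. Smoothness has a price: each operation is performed with an error, which is enough to blunt the corners of the signal. We therefore restore the corners at every scale. This is done by a sup-convolution followed by an inf-convolution, in the spirit of Lasry and Lions \cite{LL}, although with the opposite purpose. The emitting shocks are those of \cite{Melikyan,Evans2}, and we describe them through Soner's state-constraint boundary condition \cite{Soner}.

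The paper is arranged as follows. Section 2 collects standard facts and defines the operations. Section 3 shows that any rapidly decreasing list of operations is carried out, up to small errors, by a solution of \eqref{eq:C} with smooth data. Section 4 gives two lists that produce large singular sets whatever the errors are. Section 5 proves the main results. One barrier is verified in the Appendix.

\medskip
\noindent{\bf Notations}. We write $\|\cdot\|$ for the supremum norm and $a_+=\max\{a,0\}$. Subgradients and supergradients are in the sense of Fr\'echet, and are taken relative to the domain when it is closed. A reachable gradient at $x$ is a limit of gradients at points tending to $x$. A sequence is \emph{rapidly decreasing} if it is $O(j^{-k})$ for every $k$. For a function of one variable,
\[
\Delta_hf(y)=f(y+h)+f(y-h)-2f(y),\qquad [f]_{\alpha,I}=\int_I\int_I\frac{|f(a)-f(b)|}{|a-b|^{1+\alpha}}\,da\,db .
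\]

\section{Cauchy problem}

\subsection{Viscosity solutions}
We use the following facts without further mention; see \cite{CL,BC}. Let $F(t,p)$ be continuous, Lipschitz in $p$ uniformly in $t$, with $F(\cdot,0)$ bounded. The equation $u_t+F(t,Du)=0$ in the whole space has a unique Lipschitz viscosity solution for each Lipschitz initial value. A Lipschitz subsolution that is initially below a Lipschitz supersolution stays below it, and the speed of propagation is finite. In particular, the evolution does not increase distances in the supremum norm, nor the Lipschitz constant in any given space direction. Subsolutions and supersolutions are stable under locally uniform convergence.

\subsection{Gates and programs}
Let $g$ be a Lipschitz function on $[-1,1]$, extended to $\R$ by its values at $\pm1$. For a $1$-Lipschitz function $f:\R\to\R$, let $S^g_tf$ be the solution at time $t$ of $b_t+g(b_y)=0$ with initial value $f$.

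\begin{defn}[Gate]
A \emph{gate of size at most $r$} is an operator
\[
Gf=\max\{S_1^{g^+}f,\,S_1^{g^-}f\},\qquad \|g^\pm\|\le r,\quad\Lip(g^\pm)\le r .
\]
\end{defn}

A gate maps $1$-Lipschitz functions to $1$-Lipschitz functions, is nonexpansive in the supremum norm, and satisfies $\|Gf-f\|\le r$. The choice $g^\pm(q)=b^\pm q+c^\pm$ gives the gate
\begin{equation}\label{eq:gate1}
f\mapsto\max\{f(\cdot-b^+)-c^+,\ f(\cdot-b^-)-c^-\},
\end{equation}
of size at most $\max_\pm(|b^\pm|+|c^\pm|)$. For $a\in[0,1]$, the choices $g^\pm(q)=-r(|q|-a)_+$ and $g^\pm(q)=r(|q|-a)$ give, by the Hopf-Lax formula, the gates
\begin{equation}\label{eq:gate2}
f\mapsto\max_{|b|\le r}\{f(\cdot+b)-a|b|\},\qquad f\mapsto\min_{|b|\le r}f(\cdot+b)+ar,
\end{equation}
of size at most $r$.

\begin{defn}[Program]
A \emph{program} is a sequence of gates $G_j$, $j\ge1$, of sizes at most $r_j$, together with \emph{tolerances} $0<\eps_j\le r_j$, such that $(r_j)$ is rapidly decreasing and $r_j/\eps_j$ is bounded by a polynomial in $j$. A \emph{run} of the program is a sequence of $1$-Lipschitz functions $\beta_j$ with
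\[
\|\beta_{j+1}-G_j\beta_j\|\le\eps_j,\qquad j\ge1 .
\]
Its uniform limit $\beta$ is called the \emph{output}.
\end{defn}

Since gates are nonexpansive, the error made over a block of consecutive gates is at most the sum of their tolerances.

\subsection{Second differences}

\begin{Lem}\label{second}
Let $\beta:\R\to\R$ be Lipschitz and let $\nu>0$.
\begin{itemize}
\item[(a)] If $\Delta_{h_k}\beta(y_k)\ge\nu h_k$, with $h_k\to0^+$ and $|y_k-y|=O(h_k)$, then $y\in\Sing(\beta)$.
\item[(b)] If $\Delta_h\beta(y)\ge\nu h$ and $I=(y-h,y+h)$, then $\beta'$ oscillates by at least $\nu$ on $I$, and $[\beta']_{\alpha,I}\ge\nu h^{1-\alpha}/4$ for $\alpha\in(0,1)$.
\end{itemize}
\end{Lem}

\begin{proof}
Differentiability at $y$ would give $\Delta_{h_k}\beta(y_k)=o(h_k)$. This proves (a). For (b), note that $\int_{y-h}^y\int_y^{y+h}(\beta'(b)-\beta'(a))\,db\,da=h\,\Delta_h\beta(y)$.
\end{proof}

\section{Representation formula for a solution with smooth data}

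\begin{The}\label{realize}
Let a program be given, and let $\beta_1\in C^\infty(\R)$ be $1$-Lipschitz and bounded above. There are a run starting from $\beta_1$, with output $\beta$, and Lipschitz functions $H,u_0\in C^\infty(\R^2)$ with the following property. For every $y_0\in\R$ there is an open box $Q\subset(0,+\infty)\times\R^2$, meeting $\{x_2=y_0\}$, on which the solution of \eqref{eq:C} is given by
\begin{equation}\label{eq:rep}
u(t,x)=\Phi\big(t+\beta(x_2),\,x_1\big),
\end{equation}
where $\Phi$ is smooth and has positive derivative in its first variable.
\end{The}

This section is devoted to the proof. We put
\begin{gather*}
s_j=-\frac1j,\qquad p_j=1+\frac1j,\qquad \ell_j=s_{j+1}-s_j=p_j-p_{j+1},\\
\kappa_j=\frac{100\,r_j}{\ell_j^2},\qquad\sigma_j=2\sum_{i\ge j}\kappa_i,\qquad h_j=\sum_{i\ge j}(\sigma_i-\kappa_i)\ell_i .
\end{gather*}
The last three sequences are rapidly decreasing. We may assume that $\sigma_1\le1/100$. Indeed, multiplying $g_j^\pm,r_j,\eps_j$ by $\lambda>0$ replaces each run $\beta_j$ by $\lambda\beta_j(\cdot/\lambda)$, and \eqref{eq:C} is invariant under the same scaling.

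\subsection{A problem with a moving wall}
Fix $j$. Let $P^-=1/4$, $P^+=3/4$ and $\hat g^\pm=g_j^\pm/(100r_j)$. Let $\hat k_j(P,q)$, $0\le P\le1$, be the function that is affine in $P$ on each quarter of $[0,1]$ and satisfies
\[
\hat k_j(0,q)=\hat k_j(\tfrac12,q)=\hat k_j(1,q)=0,\qquad \hat k_j(P^\pm,q)=-\tfrac18+\hat g^\pm(q).
\]
Its graph in $P$ has the shape of a W, and its four slopes have modulus between $0.46$ and $0.54$. Let also
\[
\Psi(T)=\tfrac14(T^4-T),\qquad \eta_j=\frac{\eps_j\ell_j}{1000\,r_j}.
\]

We now smooth these functions. Take $\max\{\hat k_j-\eta_j,-P,P-1\}$, omitting the first term for $P\notin[0,1]$, and mollify it in $(P,q)$ with a radial kernel of radius $\eta_j/2$. The result $k_j$ equals $-P$ near $P=0$ and $P-1$ near $P=1$. On $[0,1]\times\R$ we have $|\partial_Pk_j|\le1$ and $|k_j-\hat k_j|\le2\eta_j$. Choose a smooth $\vartheta_j:[0,1]\to[-1,1]$ equal to $1$ near $0$, to $\Psi'$ on $[\eta_j,1-\eta_j]$, and to $-1$ near $1$. The derivatives of order $m$ of $k_j$ are bounded by $C_m\eta_j^{-m}$, and we arrange the same for $\vartheta_j$.

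Define $K(p,q)$ for $1<p\le2$ and $\theta(s)$ for $-1\le s<0$ by
\begin{align}
K(p_{j+1}+\ell_jP,q)&=h_{j+1}+(\sigma_j-\kappa_j)\ell_jP+\kappa_j\ell_j\,k_j(P,q),&&0\le P\le1,\label{eq:K}\\
\theta(s_j+\ell_jT)&=\sigma_j-\kappa_j+\kappa_j\vartheta_j(T),&&0\le T\le1.\notag
\end{align}
To extend them, fix a smooth convex function $h$ on $(-\infty,1]$ that vanishes to infinite order at $1$, is affine on $(-\infty,-1]$, and satisfies $h''>0$ on $[0,1)$ and $|h'|\le1/100$. Set
\[
K(p,q)=h(p)\ \ (p\le1),\qquad K(p,q)=h_1+\sigma_1(p-2)\ \ (p\ge2).
\]
For $s\ge0$ let $\theta(s)=h'(e^{-s})$. For $s\le-1$ let $\theta$ be smooth and nonincreasing, equal to $2\sigma_1$ for $s\le-2$ and to $\sigma_1$ near $-1$.

\begin{Lem}\label{Kprop}
We have $K\in C^\infty(\R^2)$ and $\theta\in C^\infty(\R)$. Moreover:
\begin{itemize}
\item[(a)] $K_p\in[\sigma_{j+1},\sigma_j]$ for $p\in[p_{j+1},p_j]$, and $\theta\in[\sigma_{j+1},\sigma_j]$ on $[s_j,s_{j+1}]$;
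\item[(b)] $|K_p|,|K_q|\le1/100$, $|\theta|\le1/50$, $K(1,q)=0$, and $K_q=0$ for $|q|\ge2$.
\end{itemize}
\end{Lem}

\begin{proof}
Near $p=p_j$ we have $K=h_j+\sigma_j(p-p_j)$, and near $s_j$ we have $\theta=\sigma_j$. The numbers $1/\ell_j$ and $1/\eta_j$ grow at most polynomially. So the supremum of any given derivative of $K$ or $\theta$ over the $j$-th interval is rapidly decreasing in $j$. Hence the functions are smooth across $p=1$ and $s=0$. The rest follows from the definitions.
\end{proof}

Let $w(s,z,y)$ be the solution on $\R^3$ of
\begin{equation}\label{eq:w}
w_s+K(|w_z|,w_y)-\theta(s)|w_z|=0
\end{equation}
that is given for $s\le-1$ by
\begin{equation}\label{eq:ancient}
w=\beta_1(y)+2|z|+\int_{-1}^s(2\theta-h_1).
\end{equation}
The function \eqref{eq:ancient} does solve \eqref{eq:w} for $s\le-1$; at $z=0$ this is because $K_p\le\sigma_1\le\theta$. The solution $w$ is even in $z$, and $|w_z|\le2$, $|w_y|\le1$. We call $\{z=0\}$ the wall.

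\begin{Lem}\label{mono}
Let $\bar p\in[0,2)$ and $\bar s>-1$. Suppose that $p\mapsto K(p,q)-\theta(s)p$ is nonincreasing on $[0,\bar p]$ for all $q$ and all $s\le\bar s$. Then $w_z\ge\bar p$ for $z>0$ and $s\le\bar s$.
\end{Lem}

\begin{proof}
For $-1\le s\le\bar s$ let
\[
\tilde w(s,z,y)=\min_{\zeta\ge|z|}\{w(s,\zeta,y)-\bar p\,(\zeta-|z|)\}.
\]
The minimum is attained because $\bar p<2$. The function $\tilde w$ is Lipschitz, $\tilde w\le w$, and equality holds at $s=-1$. By comparison, it suffices to show that $\tilde w$ is a supersolution.

Let $(\tau,p,q)$ be a subgradient of $\tilde w$ at $(s,z,y)$, and let $\zeta$ be a minimizer. If $\zeta=|z|$, then $(\tau,p,q)$ is also a subgradient of $w$, and we are done. If $\zeta>|z|$, then $|p|\le\bar p$ and $(\tau,\bar p,q)$ is a subgradient of $w$ at $(s,\zeta,y)$. Therefore
\[
\tau+K(|p|,q)-\theta|p|\ge\tau+K(\bar p,q)-\theta\bar p\ge0 .\qedhere
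\]
\end{proof}

By Lemma \ref{Kprop}(a) we obtain, for $z>0$,
\begin{equation}\label{eq:slopes}
w_z\ge p_j\ \text{ for } s\le s_j,\qquad w_z\ge1\ \text{ for } s\le0,\qquad w_z\ge0\ \text{ for all }s.
\end{equation}

\begin{Rem}\label{half}
We shall compare $w$ with Lipschitz functions $f$ defined for $z\ge0$, with $0<c\le f_z\le2$. The even extension of $f$ has no supergradient on the wall. So it is a subsolution of \eqref{eq:w} as soon as $f$ is a subsolution in $\{z>0\}$. It is a supersolution as soon as $\tau+K(p,q)-\theta p\ge0$ for all subgradients of $f$ on $\{z\ge0\}$ with $0\le p\le2$.
\end{Rem}

\subsection{The values on the wall}

\begin{Pro}\label{trace}
There is a summable sequence $(c_j)$ such that the functions $\beta_j=w(s_j,0,\cdot)-\sum_{i<j}c_i$ form a run of the program.
\end{Pro}

\begin{proof}
Fix $j$ and drop it from $\ell_j,\kappa_j,\eta_j,k_j,\hat k_j,\vartheta_j$. Use \eqref{eq:K} to define $k$ for $P\notin[0,1]$, and put $\hat k=k$ there. By Lemma \ref{Kprop}(a), $\hat k_P\le-1$ for $P<0$ and $\hat k_P\ge1$ for $P>1$.

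Let $\rho=\kappa\ell^2=100r_j$ and $c(s)=\int_{s_j}^s(\theta p_{j+1}-h_{j+1})$. For $z\ge0$ we change variables by
\[
s=s_j+\ell T,\qquad z=\kappa\ell Z,\qquad y=\rho Y,\qquad w=p_{j+1}z+c(s)+\rho W .
\]
Then $w_z=p_{j+1}+\ell W_Z$, and \eqref{eq:w} becomes
\begin{equation}\label{eq:W}
W_T+k(W_Z,W_Y)-\vartheta(T)W_Z=0,\qquad 0<T<1 .
\end{equation}
Let $b=W(0,0,\cdot)$ and $P^*=(2-p_{j+1})/\ell\ge1$. By \eqref{eq:slopes},
\begin{equation}\label{eq:init}
b(Y)+Z\le W(0,Z,Y)\le b(Y)+P^*Z .
\end{equation}

Put $\zeta=Z+\Psi(T)$ and $b^\pm(T,\cdot)=S_T^{\hat g^\pm}b$, and define
\begin{equation}\label{eq:barriers}
\begin{gathered}
W^\pm=P^\pm\zeta+\tfrac18T+b^\pm(T,Y),\\
\overline W=\max\{W^+,W^-\}+(P^*-P^+)\big(\zeta-\tfrac14T\big)_+ .
\end{gathered}
\end{equation}
Consider \eqref{eq:W} with $(\hat k,\Psi')$ in place of $(k,\vartheta)$. The functions $W^\pm$ solve this equation in $\{Z>0\}$. By Lemma \ref{barrier} in the Appendix, $\overline W$ is a supersolution of it on $\{Z\ge0\}$.

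Slopes $p\in[0,2]$ correspond to $|P|\le2/\ell$. So we set
\[
E(T)=2\eta T+\frac2\ell\int_0^T|\vartheta-\Psi'|,\qquad E(1)\le\frac{10\eta}{\ell}=\frac{\eps_j}{\rho}.
\]
Then $W^\pm-E$ are subsolutions and $\overline W+E$ is a supersolution of \eqref{eq:W}, in the sense of Remark \ref{half}. By \eqref{eq:init} and comparison, $W^\pm-E\le W\le\overline W+E$. At $T=1$, $Z=0$ we have $\zeta=0$, and hence
\[
\big|W(1,0,Y)-\tfrac18-\max\{b^+(1,Y),b^-(1,Y)\}\big|\le\eps_j/\rho .
\]
This is the assertion, with $c_j=c(s_{j+1})+\rho/8$.
\end{proof}

Let $\beta$ be the output of this run. It differs from $\beta^*=w(0,0,\cdot)$ by a constant.

\subsection{The last fan}
We now spread $\beta^*$ over an open set, this time without error. Let $\psi(s)=\int_0^s\theta$ and
\[
v(s,z,y)=w(s,z-\psi(s),y),\qquad z\ge\psi(s).
\]
Then $0\le v_z\le2$, and $v$ solves $v_s+K(v_z,v_y)=0$ in $\{z>\psi(s)\}$. Moreover,
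\begin{equation}\label{eq:sc}
\tau+K(p,q)\ge0\quad\text{for every subgradient $(\tau,p,q)$ of $v$ on }\{z\ge\psi(s)\}.
\end{equation}
To see this on the wall, note that $(\tau+\theta p,p,q)$ is a subgradient of $w$ relative to $\{z\ge0\}$. Since $w$ is nondecreasing in $|z|$, the vector $(\tau+\theta p,p_+,q)$ is a subgradient of $w$ in $\R^3$. This gives \eqref{eq:sc} if $p\ge0$. If $p<0$ it gives $\tau+\theta p+K(0,q)\ge0$, and \eqref{eq:sc} follows because $K_p\le h'(0)\le\theta$ for $p\le0$.

\begin{Lem}\label{fan}
There is a smooth function $F$ on $\{s>0,\ \psi(s)<z<0\}$ such that $v=F(s,z)+\beta^*(y)$ there.
\end{Lem}

\begin{proof}
We have $\psi(0)=\psi'(0)=0$ and $\psi''<0$ on $(0,+\infty)$. So each point with $s>0$ and $\psi(s)\le z\le0$ lies on exactly one tangent line
\[
z=\psi(a)+(s-a)\theta(a),\qquad 0\le a\le s,
\]
and $a$ depends smoothly on $(s,z)$ in the interior. On this region put
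\[
F(s,z)=e^{-a}z-s\,h(e^{-a})+\int_0^ae^{-r}\big(\psi(r)-r\theta(r)\big)\,dr ,
\]
and put $F=z$ for $z\ge0$. The derivative of the right side with respect to $a$ vanishes. Hence $F_z=e^{-a}$ and $F_s=-h(e^{-a})$. Thus $F$ is a $C^1$ solution of $F_s+h(F_z)=0$ with $e^{-s}\le F_z\le1$. Since $K=h$ for $p\le1$, the function $F+\beta^*$ solves the equation of $v$ in $\{s>0,\ z>\psi(s)\}$.

The function $F+\beta^*+z_+$ satisfies \eqref{eq:sc} for $s>0$. Indeed, for $z\ge0$ its subgradients have $\tau=0$ and $p\in[1,2]$, where $K\ge0$. On the wall they have
\[
\tau=-h(e^{-s})+\nu\theta(s),\qquad p=e^{-s}-\nu,\qquad\nu\ge0,
\]
and $\tau+h(p)\ge0$ by convexity of $h$. By \eqref{eq:slopes} and Remark \ref{half}, we conclude that $F+\beta^*\le v\le F+\beta^*+z_+$ for $s\ge0$.
\end{proof}

\subsection{Removing the wall}

\begin{proof}[Proof of Theorem \ref{realize}]
We regard $(s,y)$ as the space variable $x=(x_1,x_2)$, and $z$ as the value of the unknown. For $z\ge\psi(x_1)$ let
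\[
V(x,z)=x_1+3z-v(x_1,z,x_2),\qquad t^*(x)=V(x,\psi(x_1)).
\]
Since $1\le V_z\le3$, we can define a Lipschitz function $u$ on $\R\times\R^2$ by
\[
u(t,x)=\psi(x_1)\ \text{ if }t\le t^*(x),\qquad V(x,u(t,x))=t\ \text{ if }t\ge t^*(x).
\]
By Lemma \ref{fan}, on the open set where $x_1>0$ and $\psi(x_1)<u<0$ we have
\[
x_1+3u-F(x_1,u)=t+\beta^*(x_2).
\]
This set meets every plane $\{x_2=y_0\}$, and the implicit function theorem gives \eqref{eq:rep}. It remains to find $H$ and $u_0$.

\medskip
\noindent{\bf Step 1}: the Hamiltonian. For $\lambda>0$ and $\xi=(\xi_1,\xi_2)$ let
\[
\Pi(\lambda,\xi_2)=\lambda\big(1+K(p,q)\big),\qquad p=3-\frac1\lambda,\quad q=\frac{\xi_2}\lambda .
\]
Then $\Pi_\lambda=1+K+(3-p)K_p-qK_q$, and this is constant for $p\le-1$. By Lemma \ref{Kprop}(b), $|\Pi_\lambda-1|\le0.08$ and $0\le\Pi(0^+,\xi_2)\le0.01$. So for $\xi_1<-0.01$ the equation $\Pi(\Lambda,\xi_2)=-\xi_1$ defines a positive, smooth, Lipschitz function $\Lambda(\xi)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1/4]$ and to $0$ on $[-1/8,+\infty)$. We set
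\[
H(\xi)=-\chi(\xi_1)\Lambda(\xi),
\]
with $H=0$ for $\xi_1\ge-1/8$. In particular $H(\psi',0)=0$.

\medskip
\noindent{\bf Step 2}: $u$ solves $u_t+H(Du)=0$. Let $(\lambda,\xi)$ be a subgradient of $u$ at $(t,x)$. Then $\lambda\ge0$. If $\lambda=0$, then $t\le t^*(x)$. Testing at the points $(\min\{t,t^*(x')\},x')$ gives $\xi=(\psi'(x_1),0)$, so $H(\xi)=0$. If $\lambda>0$, then $t\ge t^*(x)$. The identity $u(V(x',z),x')=z$ shows that
\begin{equation}\label{eq:corr}
\Big(1+\frac{\xi_1}\lambda,\ 3-\frac1\lambda,\ \frac{\xi_2}\lambda\Big)
\end{equation}
is a subgradient of $v$ at $(x_1,u(t,x),x_2)$. By \eqref{eq:sc}, $\Pi(\lambda,\xi_2)\ge-\xi_1$. Hence $\lambda\ge\Lambda(\xi)$ whenever $\chi(\xi_1)>0$, and $\lambda+H(\xi)\ge0$.

Now let $(\lambda,\xi)$ be a supergradient. If $u(t,x)=\psi(x_1)$, then $(\lambda,\xi)=(0,\psi'(x_1),0)$, because $u\ge\psi$. Otherwise $\lambda\ge1/3$ and \eqref{eq:corr} is a supergradient of $v$ at an interior point. Then $-\xi_1\ge\Pi(\lambda,\xi_2)>1/4$, so $\lambda+H(\xi)=\lambda-\Lambda(\xi)\le0$.

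\medskip
\noindent{\bf Step 3}: the initial value. By \eqref{eq:ancient}, for $x_1\le-1$ we have $u=\max\{\psi,B\}$, where
\[
B(t,x)=t-(1+h_1)x_1+\beta_1(x_2)+\text{const}.
\]
Since $|w_s|\le1/20$, the function $t^*$ increases with $x_1$. As $\beta_1$ is bounded above, $t^*$ is bounded below on $\{x_1\ge-2\}$. So we can fix $t_0$ such that $t^*>t_0+1$ on this half-plane, and $B<\psi-1$ on it for $t\le t_0+1$. Then $u=\max\{\psi,B\}$ everywhere for $t\le t_0+1$.

For $x_1\le-2$ and $\lambda\in(0,1]$, let $\xi=(1-\lambda)D\psi+\lambda DB$. Since $K_p\le\sigma_1$,
\[
\Pi(\lambda,\xi_2)+\xi_1=\lambda\big(K(3-1/\lambda,\beta_1')-h_1\big)+2(1-\lambda)\sigma_1\ge(1-\lambda)\sigma_1 .
\]
Thus $\lambda-\Lambda(\xi)\ge(1-\lambda)\sigma_1/2$ whenever $\chi(\xi_1)>0$. It follows that, for all $\lambda\in[0,1]$,
\begin{equation}\label{eq:strict}
\lambda+H(\xi)\ge\tfrac12\sigma_1\min\{\lambda,1-\lambda\}.
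\end{equation}
For $t_0\le t\le t_0+1$ consider
\[
\bar u=\max\big\{\psi,\ B,\ \tfrac12(\psi+B)+\tfrac14\sigma_1(t_0+1-t)\big\}.
\]
Only $\psi$ is active for $x_1\ge-2$. Elsewhere, a subgradient of $\bar u$ is a convex combination of the three gradients, with weights $m_1,m_2,m_3$. It equals $(\lambda-\sigma_1m_3/4,\xi)$, where $\lambda=m_2+m_3/2$ and $\xi$ is as above. Since $m_3\le2\min\{\lambda,1-\lambda\}$, inequality \eqref{eq:strict} shows that $\bar u$ is a supersolution.

Choose a smooth Lipschitz function $\omega$ with $|r|\le\omega(r)\le\max\{|r|,\sigma_1/4\}$, and put
\[
u_0=\tfrac12(\psi+B)+\omega\big(\tfrac12(\psi-B)\big)\quad\text{at }t=t_0 .
\]
Then $u_0$ is smooth and Lipschitz, and $u\le u_0\le\bar u$ at $t=t_0$. Since $u=\bar u$ at $t=t_0+1$, the solution that equals $u_0$ at $t_0$ coincides with $u$ for $t\ge t_0+1$. The set on which we obtained \eqref{eq:rep} lies in this range of times. A translation of time completes the proof.
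\end{proof}

\section{Programs with large singular sets}

Theorem \ref{realize} does not tell us which run occurs. So we need programs all of whose runs have an irregular output.

\subsection{Restoring a corner}
Let $1/2\le a'<a\le1$ and $e>0$, and put $d=2e/(a-a')\ge4e$. By \eqref{eq:gate2}, the operators
\[
\mathcal Ef(y)=\max_{|b|\le4d}\{f(y+b)-a'|b|\},\qquad \mathcal Df(y)=\min_{|b|\le2d}f(y+b)+2a'd
\]
are gates of size at most $4d$. We call $\tilde f=\mathcal D\mathcal Ef$ the \emph{$(a,a',e)$-sharpening} of the $1$-Lipschitz function $f$. It satisfies $\|\tilde f-f\|\le6d$.

\begin{Lem}\label{sharp}
Let $R\ge12d$. Suppose that $f(\zeta)\ge c-e$, and that $f(y)\le c+e-a|y-\zeta|$ for $|y-\zeta|\le R$. Then there are $\zeta^*,c^*$ with $|\zeta^*-\zeta|\le2e$ and $|c^*-c|\le e$ such that
\[
\tilde f(\zeta^*)=c^*,\qquad \tilde f(y)\le c^*-a'|y-\zeta^*|\quad\text{for }|y-\zeta|\le R/2 .
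\]
\end{Lem}

\begin{proof}
We may take $\zeta=c=0$. Let $m^\pm=\max_{|z|\le d}\{f(z)\pm a'z\}$, so that $|m^\pm|\le e$. Define $\zeta^*$ and $c^*$ by
\[
k(y):=\min\{m^+-a'y,\ m^-+a'y\}=c^*-a'|y-\zeta^*| .
\]
Then $|c^*|\le e$ and $|\zeta^*|\le2e$. We have $f\le k$ on $[-d,d]$ by definition. For $d\le|y|\le R$ we have $f(y)\le e-a|y|\le-e-a'|y|\le k(y)$. Since $\mathcal Ek=\mathcal Dk=k$, it follows that $\tilde f\le k$ for $|y|\le R-6d$.

It remains to show that $\mathcal Ef(y)\ge c^*-2a'd$ for $|y-\zeta^*|\le2d$. Such a point has $|y|\le3d$. If $d\le\pm y\le3d$, the maximizer for $m^\pm$ gives $\mathcal Ef(y)\ge m^\pm\mp a'y\ge k(y)$, which suffices. If $|y|\le d$, then
\[
\mathcal Ef(y)\ge f(0)-a'd\ge c^*-2e-a'd\ge c^*-2a'd.\qedhere
\]
\end{proof}

Let $\mathcal P$ be a set of points $(\zeta,c)\in\R^2$, called \emph{peaks}. We say that $f$ is \emph{$(a,e)$-adapted} to $\mathcal P$ if
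\[
f(\zeta)\ge c-e\ \text{ for every peak},\qquad f\le e+\sup_{(\zeta,c)\in\mathcal P}\{c-a|\cdot-\zeta|\}.
\]
Both programs below consist of blocks of gates, and both use the slopes $a_m=\frac12+\frac1{2m}$. We write $f_m$ for the term of a run at the beginning of block $m$.

\subsection{A singular set of full dimension}

\begin{The}\label{cantor}
There are a program and a function $\beta_1$ as in Theorem \ref{realize} with the following property. For the output $\beta$ of any run from $\beta_1$, there is a nonempty compact set $\mathcal C\subset\R$ such that:
\begin{itemize}
\item[(a)] $\beta$ has more than one reachable gradient at each point of $\mathcal C$;
\item[(b)] if an open interval $I$ meets $\mathcal C$, then $\mathcal C\cap I$ has positive measure and $\Sing(\beta)\cap I$ has Hausdorff dimension one.
\end{itemize}
\end{The}

\begin{proof}
Let $m_0$ be a large integer. For $m\ge m_0$ put $e_m=2^{-m}m^{-5}$ and
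\[
\lambda_m=2^{-m}\Big(1+\frac1m\Big),\qquad b_m=\lambda_m-\lambda_{m+1},\qquad\gamma_m=b_m-\lambda_{m+1}=\frac{2^{-m}}{m(m+1)} .
\]
Block $m$ is the $(a_m,a_{m+1},e_m)$-sharpening, followed by the gate
\[
f\mapsto\max\{f(\cdot-b_m),f(\cdot+b_m)\}.
\]
Its three gates have size $O(2^{-m})$, and we give each the tolerance $e_{m+1}/3$. This defines a program. We start from $\beta_1(y)=-a_{m_0}(y^2+e_{m_0}^2)^{1/2}$.

For a finite or infinite word $\omega=(\omega_{m_0},\omega_{m_0+1},\dots)$ in the letters $\pm1$, let $y^0_\omega=\sum\omega_ib_i$. A word has \emph{level $m$} if its indices are $m_0,\dots,m-1$. The infinite words give a Cantor set $\mathcal C^0$. It is the intersection over $m$ of the unions of the disjoint intervals $[y^0_\omega-\lambda_m,y^0_\omega+\lambda_m]$, with $\omega$ of level $m$. Each such interval has a central gap of length $2\gamma_m$. It meets $\mathcal C^0$ in a set of positive measure, because $2^m\lambda_m\to1$.

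\medskip
\noindent{\bf Step 1}: the peaks. We construct peaks $(y_\omega,c_\omega)$, starting from $(0,0)$ for the empty word, such that $f_m$ is $(a_m,e_m)$-adapted to the peaks of level $m$ and, for $\omega$ of level $m$,
\begin{equation}\label{eq:children}
|y_{(\omega,\pm1)}-y_\omega\mp b_m|\le2e_m,\qquad|c_{(\omega,\pm1)}-c_\omega|\le e_m .
\end{equation}
Suppose the peaks are defined up to level $m$. Let $\omega,\omega'$ have level $m$ and first differ at the index $k$. Then $|y^0_\omega-y^0_{\omega'}|\ge2\gamma_k+2\lambda_m$. Since $\sum_{i\ge k}e_i=o(\gamma_k)$, for large $m_0$ we deduce from \eqref{eq:children} that
\begin{equation}\label{eq:bilip}
\frac12\le\frac{y_\omega-y_{\omega'}}{y^0_\omega-y^0_{\omega'}}\le2,\qquad|c_\omega-c_{\omega'}|\le\frac18|y_\omega-y_{\omega'}| .
\end{equation}
So the peaks are at least $2^{-m}$ apart. Moreover, the cone $c_\omega-a_m|y-y_\omega|$ lies above all the other cones for $|y-y_\omega|\le R:=2^{-m}/4$. Here $d=O(2^{-m}m^{-3})$, so Lemma \ref{sharp} applies to each peak and gives a point $(y^*_\omega,c^*_\omega)$.

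We claim that $\tilde f_m$ is $(a_{m+1},0)$-adapted to these points. Given $y$, choose $\omega$ whose cone is the highest at $y$. If $|y-y_\omega|\le R/2$, the upper bound comes from Lemma \ref{sharp}. Otherwise, since $(a_m-a_{m+1})R/2\ge7d$ for large $m_0$,
\[
\tilde f_m(y)\le c_\omega-a_m|y-y_\omega|+e_m+6d\le c^*_\omega-a_{m+1}|y-y^*_\omega| .
\]
This proves the claim. Hence $f_{m+1}$ is $(a_{m+1},e_{m+1})$-adapted to the peaks $(y^*_\omega\pm b_m,c^*_\omega)$, and the induction is complete.

\medskip
\noindent{\bf Step 2}: the gaps. By \eqref{eq:children}, peaks are defined by passage to the limit for infinite words, and \eqref{eq:bilip} holds for them too. Their abscissas form a compact set $\mathcal C$, which is an increasing bi-Lipschitz image of $\mathcal C^0$. This gives the assertion about measure. In the limit,
\[
\beta(y_\omega)=c_\omega,\qquad\beta(y)\le\max_\omega\{c_\omega-\tfrac12|y-y_\omega|\}.
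\]
Let $(y-h,y+h)$ be a gap of $\mathcal C$. By \eqref{eq:bilip}, $\beta(y)\le\max_\pm\beta(y\pm h)-h/2$, and the two values $\beta(y\pm h)$ differ by at most $h/4$. Therefore
\begin{equation}\label{eq:gap}
\Delta_h\beta(y)\ge h/2 .
\end{equation}
Gaps accumulate at every point of $\mathcal C$, so (a) follows from Lemma \ref{second}(b).

\medskip
\noindent{\bf Step 3}: the dimension. Fix a finite word all of whose infinite extensions give points of $I$. Let $A$ be the set of those extensions that satisfy
\[
\omega_{k+1}=\dots=\omega_{k+2i}=-\omega_k\qquad\text{for all }k=2^i,\ i\ge i_0,
\]
where $i_0$ is large. For $\omega\in A$ and such $k$, the point $y^0_\omega$ is within $2\lambda_{k+2i+1}=O(\gamma_k)$ of a gap of length $2\gamma_k$. By \eqref{eq:bilip}, \eqref{eq:gap} and Lemma \ref{second}(a), $y_\omega\in\Sing(\beta)$.

Choose the unconstrained letters independently and uniformly. The constrained indices have density zero, so each word of level $m$ has probability at most $2^{-m+o(m)}$. An interval of length $2^{-m}$ meets at most two intervals of level $m$. By the mass distribution principle, $\{y^0_\omega:\omega\in A\}$ has dimension one, and so does its bi-Lipschitz image.
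\end{proof}

\subsection{A dense singular set}
To obtain density, the copies of different peaks have to meet. Where they meet, the accumulated errors leave us no control over their relative position, and Lemma \ref{sharp} may not apply. We therefore arrange the copies along concave parabolas. The meeting points are then convex corners, which are hidden at the next step.

\begin{The}\label{dense}
There are a program and a function $\beta_1$ as in Theorem \ref{realize} such that, for the output $\beta$ of any run from $\beta_1$, the set $\Sing(\beta)$ is dense in $\R$, and $[\beta']_{\alpha,I}=+\infty$ for every nonempty open interval $I$ and every $\alpha\in(0,1)$.
\end{The}

\begin{proof}
Let $M$ be a large integer. The letter $C$ denotes constants independent of $M$ and $m$. For $m\ge1$ put
\begin{gather*}
\mu_m=M^{-m},\qquad\delta_1=1,\qquad\delta_{m+1}=\mu_{m+1}^3\delta_m,\\
s_m=\delta_m/\mu_m,\qquad e_m=\tfrac12(a_m-a_{m+1})\delta_{m+2}.
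\end{gather*}
When $m$ is fixed, we abbreviate
\[
\delta=\delta_{m+1},\qquad\eps=\delta_{m+2},\qquad s=s_{m+1},\qquad\eta=\delta^2/s=\mu_{m+1}\delta .
\]
Note that $\eps/\eta\le1/M$ and $s/s_m\le\mu_{m+1}$.

Block $m$ is the $(a_m,a_{m+1},e_m)$-sharpening, for which $d=\eps$, followed by
\[
\mathcal Tf(y)=\max_{z\in y+\eps\Z}\Big\{f(z)-\frac{(z-y)^2}{2s}\Big\}.
\]
For $1$-Lipschitz $f$, the maximum may be restricted to $|z-y|\le s=n_m\eps$, where $n_m=M^{4m+7}$. So $\mathcal T$ is the composition of the $2n_m$ gates
\[
f\mapsto\max\Big\{f,\ f(\cdot\pm\eps)-\frac{(2i-1)\eps^2}{2s}\Big\},\qquad i=1,\dots,n_m .
\]
All gates of the block have size at most $4\eps$. We give each the tolerance $e_{m+1}/(2n_m+2)$. Their indices lie between $2^{m-1}$ and $M^{4m+8}$, while $\eps\le M^{-m^2}$ and the ratio of $4\eps$ to the tolerance is at most $M^{Cm}$. So this is a program.

We shall construct sets $X_m\subset\R$, whose points are at least $\delta_m/3$ apart, and bounded families of heights $c_x$, $x\in X_m$. Put
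\[
\phi_x(y)=c_x-\frac{(y-x)^2}{2s_m},\qquad B_m=\max_{x\in X_m}\phi_x .
\]
The peaks of level $m$ are the points $(\zeta,\phi_x(\zeta))$ with $x\in X_m$ and $\zeta\in x+\delta_{m+1}\Z$. The induction hypothesis is:
\begin{itemize}
\item[(i)] $f_m$ is $(a_m,e_m)$-adapted to the peaks of level $m$;
\item[(ii)] $\Lip(B_m)\le L_m:=2(\mu_1+\dots+\mu_m)\le1/8$.
\end{itemize}
Let $Z_m$ be the maximum of the cones of slope $a_m$ with these peaks. By (ii), $Z_m\le B_m$. We start with $X_1=\Z$ and $c_x=0$, and take for $\beta_1$ a mollification of $Z_1$ within $e_1$ of $Z_1$.

\medskip
\noindent{\bf Step 1}: the maximum in $\mathcal T\tilde f_m$ is attained near a peak. Fix $y$, let $z$ be a maximizer for $\mathcal T\tilde f_m(y)$, and put
\[
\Gamma(r)=\mathcal T\tilde f_m(y)+\frac{(r-y)^2}{2s}.
\]
Then $\Gamma(z)=\tilde f_m(z)$ and $\Gamma\ge\tilde f_m$ on $y+\eps\Z$. By linear interpolation, $\Gamma\ge\tilde f_m-C\eps$ on $\R$. By (i), $\Gamma\ge\phi_x-C\eps$ on $x+\delta\Z$ for each $x\in X_m$. As $(\Gamma-\phi_x)''\le2/s$, another interpolation gives
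\begin{equation}\label{eq:above}
\Gamma\ge B_m-\eta\quad\text{on }\R .
\end{equation}
Applying this at $r\pm\delta$, we find that
\begin{equation}\label{eq:slope}
|\Gamma'(r)|\le L_m+2\mu_{m+1}=L_{m+1}\qquad\text{whenever }\ \Gamma(r)\le B_m(r)+\eta/2 .
\end{equation}
This holds at $r=z$, because $\tilde f_m\le Z_m+C\eps$. So $|\Gamma'|\le1/4$ on $[z-\delta,z+\delta]$.

Let $(\zeta,\phi_x(\zeta))$ be a peak whose cone attains $Z_m(z)$. Then
\begin{equation}\label{eq:cone}
\Gamma(z)\le\phi_x(\zeta)-\tfrac12|z-\zeta|+C\eps .
\end{equation}
With (ii) and \eqref{eq:above}, this gives $|z-\zeta|\le C\eta\le\delta$. Hence
\[
\phi_x(\zeta)\le\Gamma(\zeta)+C\eps\le\Gamma(z)+\tfrac14|z-\zeta|+C\eps .
\]
Using \eqref{eq:cone} again, we conclude that
\begin{equation}\label{eq:active}
|z-\zeta|\le C\eps,\qquad\Gamma(\zeta)\le\phi_x(\zeta)+\eta .
\end{equation}
We call a peak \emph{active} if it arises in this way from some $y$.

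\medskip
\noindent{\bf Step 2}: active peaks are isolated. The quadratic polynomial $\Gamma-\phi_x+\eta$ is nonnegative, is at most $2\eta$ at $\zeta$, and has second derivative at most $2/s$. So it is at most $6\eta$ on $[\zeta-\delta,\zeta+\delta]$. By \eqref{eq:above}, $\phi_{x'}-\phi_x\le6\eta$ on this interval for every other $x'\in X_m$. This difference is affine, with slope of modulus at least $\mu_m/3$. Hence, for large $M$,
\begin{equation}\label{eq:iso}
\phi_{x'}-\phi_x\le6\eta-\tfrac16\mu_m\delta\le-\tfrac18\mu_m\delta\qquad\text{on }[\zeta-\delta/2,\zeta+\delta/2].
\end{equation}
So $B_m=\phi_x$ on this interval, and distinct active peaks are at least $\delta/2$ apart.

Let $R=\mu_m\delta/16$. On $[\zeta-R,\zeta+R]$ the cone of the active peak is at least $B_m-2R$. Every other cone is at most $B_m-2R$ there. For peaks within $\delta/2$ of $\zeta$ this follows from \eqref{eq:iso} and (ii), and for the remaining peaks from (ii) alone. Thus Lemma \ref{sharp} applies at $\zeta$ and gives a point $(\zeta^*,c^*)$. We let $X_{m+1}$ be the set of these $\zeta^*$, with heights $c^*=\tilde f_m(\zeta^*)$. Its points are at least $\delta/3$ apart.

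\medskip
\noindent{\bf Step 3}: the induction hypothesis for $m+1$. By definition of $\mathcal T$, the graph of $\mathcal T\tilde f_m$ lies above all peaks of level $m+1$. With $y,z,\zeta$ as in Step 1, we have $|z-\zeta|\le R/2$. So Lemma \ref{sharp} gives
\begin{equation}\label{eq:new}
\mathcal T\tilde f_m(y)\le c^*-\frac{(y-z)^2}{2s}-a_{m+1}|z-\zeta^*| .
\end{equation}
The right side is the value at $y$ of the cone of the new peak over $\zeta^*+y-z$. This proves (i).

Next, we have
\begin{equation}\label{eq:close}
|B_{m+1}(y)-\mathcal T\tilde f_m(y)|\le C\eps .
\end{equation}
The upper bound on $B_{m+1}(y)$ follows from $\Gamma\ge\tilde f_m-C\eps$. The lower bound follows from \eqref{eq:new}, since $|z-\zeta^*|\le C\eps$ and $|y-z|\le s/4$. If $x^*\in X_{m+1}$ attains $B_{m+1}(y)$, then \eqref{eq:close} gives $\Gamma(x^*)\le\tilde f_m(x^*)+C\eps\le B_m(x^*)+\eta/2$. By \eqref{eq:slope},
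\begin{equation}\label{eq:near}
|x^*-y|\le L_{m+1}s .
\end{equation}
This proves (ii).

Moreover, $B_m(y)-\eta\le\Gamma(y)\le\Gamma(z)\le B_m(z)+C\eps$, and so $\|B_{m+1}-B_m\|\le s$. By \eqref{eq:close}, $B_m\to\beta$. Hence
\begin{equation}\label{eq:limit}
\|\beta-B_m\|\le2s_{m+1}=2\mu_{m+1}^2\delta_m .
\end{equation}

\medskip
\noindent{\bf Step 4}: corners persist. Suppose that $B_m'$ jumps by at least $J$ at $y_0$, where $7\mu_{m+1}<J\le1$. We show that $B_{m+1}'$ jumps by at least $J-7\mu_{m+1}$ at a point within $s$ of $y_0$.

Let $1/\bar s=1/s+1/s_m$. Take an active peak over $\zeta$, with its parabola $\Gamma$. Since $B_m''\ge-1/s_m$ and $B_m''$ has an atom of mass at least $J$ at $y_0$,
\[
\Gamma(r)-B_m(r)=\frac{(|r-y_0|-J\bar s/2)^2}{2\bar s}+G(r),\qquad G\text{ concave}.
\]
By \eqref{eq:above}, $G\ge-\eta$ at the points $y_0\pm J\bar s/2$, and hence between them. If $\zeta$ lies between them, \eqref{eq:active} gives $(J\bar s/2-|\zeta-y_0|)^2\le4\eta\bar s\le4\delta^2$. So $X_{m+1}$ misses the open interval of length $J\bar s-6\delta$ centred at $y_0$.

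By \eqref{eq:near} and the connectedness of $\R$, there is a point $y_1$ at which $B_{m+1}$ is attained by points of $X_{m+1}$ on both sides of this interval, and $|y_1-y_0|\le s$. The jump of $B_{m+1}'$ at $y_1$ is at least $(J\bar s-6\delta)/s\ge J-7\mu_{m+1}$.

\medskip
\noindent{\bf Step 5}: conclusion. Let $h_m=\delta_m/12$. If $B_m'$ jumps by at least $J$ at $y$, then $\Delta_{h_m}B_m(y)\ge Jh_m-h_m^2/s_m$. By \eqref{eq:limit},
\begin{equation}\label{eq:jump}
\Delta_{h_m}\beta(y)\ge(J-\mu_m/6)h_m .
\end{equation}
At every corner of $B_m$ the jump is at least $\mu_m/3$. Between corners $B_m''=-1/s_m$, so by (ii) every interval of length $s_m$ contains a corner.

Start from any corner $y_m$ of $B_m$. Step 4 gives corners $y_i$ of $B_i$, $i\ge m$, with jumps at least $\mu_m/3-7\sum_{k>m}\mu_k\ge\mu_m/4$. They converge to a point $y$, and $|y_i-y|\le2s_{i+1}\le\delta_i$. By \eqref{eq:jump} and Lemma \ref{second}(a), $y\in\Sing(\beta)$. As $s_m\to0$, such points are dense.

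Finally, for large $m$, a bounded interval $I$ contains at least $|I|/(4s_m)$ disjoint intervals of length $2h_m$ centred at corners of $B_m$. By \eqref{eq:jump} and Lemma \ref{second}(b),
\[
[\beta']_{\alpha,I}\ge C^{-1}|I|\,\mu_m^2\,\delta_m^{-\alpha}\longrightarrow+\infty .\qedhere
\]
\end{proof}

\section{Singularities of the Cauchy and Dirichlet problems}

We first record how the properties of $\beta$ pass to a solution. Suppose that $u(X)=\Theta(X,\beta(x_2))$ on an open box $Q$, where $x_2$ is one of the coordinates of $X$, and $\Theta$ is smooth with nonzero derivative in its last variable. By the implicit function theorem,
\begin{equation}\label{eq:transfer}
\begin{gathered}
\Sing(u)\cap Q=\{X\in Q:x_2\in\Sing(\beta)\},\\
u_{x_2}=A(X)+b(X)\beta'(x_2),
\end{gathered}
\end{equation}
where $A$ and $b$ are locally Lipschitz and $b\ne0$.

If $\beta$ is as in Theorem \ref{dense}, this gives (a) and (b) of Main Result \ref{R1}. It also gives (c): the null set $\Sing(\beta)$ contains no interval, so every connected subset of $\Sing(u)\cap Q$ lies in one hyperplane $\{x_2=\text{const}\}$, while these hyperplanes are dense. If $\beta$ is as in Theorem \ref{cantor} and $Q$ meets $\{x_2\in\mathcal C\}$, then \eqref{eq:transfer} gives (a) and (b) of Main Result \ref{R2}.

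\begin{proof}[Proof of Main Result \ref{R3}]
Apply Theorem \ref{realize} to the program of Theorem \ref{dense}, or to that of Theorem \ref{cantor} with $y_0\in\mathcal C$. If $d>2$, let $H$ and $u_0$ be independent of the additional variables, and take a bounded box $Q$. By finite speed of propagation, we may multiply $u_0$ by a cutoff function equal to $1$ on a large ball without changing $u$ on $Q$. We may then cut off $H$ outside the ball of radius $\Lip(u_0)$ without changing $u$. By \eqref{eq:rep}, the preceding discussion applies to $u$ on $Q$, and to $u(t,\cdot)$ on each time slice of $Q$.
\end{proof}

For the equation $N(DU)=1$, comparison holds on every bounded open set, because $\nu U$ is a strict subsolution when $U$ is a subsolution and $0<\nu<1$. Perron's method, with the barriers $0$ and a large multiple of the distance to $\partial\Omega$, gives the solution of \eqref{eq:D}. It is nonnegative, and it is Lipschitz since $N$ is coercive (see \cite{BC}).

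\begin{proof}[Proof of Main Results \ref{R1} and \ref{R2}]
Let $d=n-1$, and let $H,u_0,u,Q$ be as in the preceding proof. Fix $M>\|H\|+1$. For $z\ge u_0(x)$ define $\hat U(x,z)\ge0$ by
\[
u(\hat U,x)+M\hat U=z .
\]
The function $\hat U$ is Lipschitz and vanishes on the graph of $u_0$. If $P=(P',P_n)$ is a subgradient (resp.\ supergradient) of $\hat U$ at an interior point, then $P_n>0$, and $(1/P_n-M,-P'/P_n)$ is a supergradient (resp.\ subgradient) of $u$. So $\hat U$ is a viscosity solution of $N(D\hat U)=1$, for any smooth gauge $N$ with
\[
N(P)=P_n\big(M-H(-P'/P_n)\big)\qquad\text{for }P_n>0,\ |P'|\le\Lip(u_0)P_n .
\]
Such a gauge is obtained by a partition of unity on the sphere. The map $(t,x)\mapsto(x,u+Mt)$ sends $Q$ to a bounded open set $Q'$, on which
\[
\Phi(\hat U+\beta(x_2),x_1)+M\hat U=z .
\]
Hence \eqref{eq:transfer} holds for $\hat U$ near every point of $Q'$.

Let $\Omega$ be a bounded $C^\infty$ domain that coincides with $\{z>u_0(x)\}$ inside a very large ball. For instance, take the image under $(x,z)\mapsto(x,z+u_0(x))$ of a large smooth convex domain with a flat face in $\{z=0\}$. Let $U$ solve \eqref{eq:D}. It remains to show that $U=\hat U$ on $Q'$.

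Fix $X_0\in Q'$ and put $\varrho(X)=(1+|X-X_0|^2)^{1/2}/\Lip(N)$. Let $B$ be a ball centred at $X_0$ such that $\varrho>\hat U(X_0)+\varrho(X_0)$ on $\partial B$. Its radius can be chosen independently of $X_0$, so we may assume that $\Omega$ coincides with $\{z>u_0(x)\}$ near $\overline B$. Choose a smooth nondecreasing $f\ge0$ that vanishes at $\hat U(X_0)+\varrho(X_0)$ and satisfies $f(\varrho)\ge\max U$ on $\partial B$. The subgradients of $\hat U+f(\hat U+\varrho)$ have the form $(1+f')P+f'D\varrho$, where $P$ is a subgradient of $\hat U$, and
\[
N\big((1+f')P+f'D\varrho\big)\ge(1+f')N(P)-f'\ge1 .
\]
So this function is a supersolution, and it is at least $U$ on $\partial(\Omega\cap B)$. Comparison gives $U(X_0)\le\hat U(X_0)$. We can now exchange the roles of $U$ and $\hat U$, with the same ball $B$, and obtain the reverse inequality.
\end{proof}

\appendix
\section{The upper barrier}

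We keep the notation of the proof of Proposition \ref{trace}, but use the variables $(T,\zeta,Y)$. In these variables the term $\Psi'W_Z$ disappears from the equation, and $\{Z\ge0\}$ becomes $\{\zeta\ge\Psi(T)\}$.

\begin{Lem}\label{barrier}
Let $\overline W$ be given by \eqref{eq:barriers}. Every subgradient $(\tau,P,q)$ of $\overline W$ on $\{0<T<1,\ \zeta\ge\Psi(T)\}$ satisfies $\tau+\hat k(P,q)\ge0$.
\end{Lem}

\begin{proof}
Recall that $|\hat g^\pm|$, $\Lip(\hat g^\pm)$ and $|b^\pm_T|$ are at most $0.01$, and that $|b^\pm_Y|\le1$. Since
\[
W^+-W^-=\tfrac12\zeta+b^+-b^-,
\]
this difference has the sign of $\zeta$ when $|\zeta|>T/25$. There are three cases.

\medskip
\noindent{\bf Case 1}: $\zeta>T/25$. Here $\overline W=W^++(P^*-P^+)(\zeta-T/4)_+$. So $P=P^++\nu$ and $\tau=\frac18+\tau_0-\frac14\nu$, where $\nu\ge0$ and $(\tau_0,q)$ is a subgradient of $b^+$. Since $\hat k_P\ge0.46$ for $P>P^+$,
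\[
\tau+\hat k(P,q)\ge\tau_0+\hat g^+(q)+(0.46-0.25)\nu\ge0 .
\]

\medskip
\noindent{\bf Case 2}: $\Psi(T)<\zeta<T/4$. Here $P^-\le P\le P^+$, and $\overline W=W^\pm+(W^\mp-W^\pm)_+$ for either sign. Let $f$ be a mollification of $W^\mp-W^\pm$. Then $|f_\zeta|=1/2$, $|f_T|\le0.02$ and $|f_Y|\le2$. Let $\chi$ be a smooth approximation of the positive part, with $0\le\chi'\le1$.

The subgradients of $W^\pm+\chi(f)$ are those of $W^\pm$ plus $\chi'Df$. So they satisfy $|P-P^\pm|=\chi'/2$ and $\tau+\hat k(P^\pm,q)\ge-0.04\chi'$, that is,
\[
\tau+\hat k(P^\pm,q)+0.08\,|P-P^\pm|\ge0 .
\]
By stability, the subgradients of $\overline W$ satisfy this inequality for both signs. Choose the sign for which $P^\pm$ is closest to $P$. Then $\hat k(P,q)\ge\hat k(P^\pm,q)+0.46\,|P-P^\pm|$, and the conclusion follows.

\medskip
\noindent{\bf Case 3}: $\zeta=\Psi(T)$. Let $\varphi$ be a $C^1$ function with gradient $(\tau,P,q)$ at the given point, such that $\overline W-\varphi$ has a strict local minimum there. As $\epsilon\to0^+$, the function $\overline W-\varphi-\epsilon\log(\zeta-\Psi)$ has interior local minima converging to the point. At these minima, $D\varphi+\nu_\epsilon(-\Psi',1,0)$ is a subgradient of $\overline W$, where $\nu_\epsilon>0$ is bounded because $\overline W$ is Lipschitz. By Case 2, we find in the limit a number $\nu\ge0$ with
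\[
\tau-\nu\Psi'(T)+\hat k(P+\nu,q)\ge0,\qquad P+\nu\le P^+ .
\]
It is therefore enough to check that $\hat k_P\le\Psi'(T)=T^3-\frac14$ on $(-\infty,P+\nu)$.

If $\Psi(T)<-T/25$, then $\overline W=W^-$ near the point. So $P+\nu=P^-$, and to the left of $P^-$ we have $\hat k_P\le-0.46<\Psi'(T)$. Otherwise $T^3\ge0.84$, and to the left of $P^+$ we have $\hat k_P\le0.54<0.59\le\Psi'(T)$.
\end{proof}

\end{document}
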